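\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aug}{\operatorname{Aug}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Correspondence between Augmentations and Rulings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leverson proved that the Chekanov-Eliashberg algebra of a Legendrian knot has an augmentation to a given field exactly when the front has a normal ruling, and that even graded augmentations take the value $-1$ on $t$. We prove both statements by carrying one basis of one chain complex across a plat diagram. The value on $t$ comes from the sign of a cyclic permutation.
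\end{abstract}

\section{Introduction}

Let $\Lambda$ be a Legendrian knot in $(\R^3,\ker(dz-y\,dx))$ with rotation number $r(\Lambda)$. Its Chekanov-Eliashberg differential graded algebra (DGA) $(\A,\partial)$ was defined over $\Z/2$ in \cite{Chekanov} and over $\Z[t,t^{-1}]$ in \cite{ENS}. Normal rulings, due to Fuchs \cite{Fuchs} and Chekanov-Pushkar \cite{CP}, are combinatorial decompositions of a front diagram of $\Lambda$. By work of Fuchs, Ishkhanov, and Sabloff \cite{Fuchs,FI,Sabloff}, such a decomposition exists precisely when the DGA has an augmentation to $\Z/2$. We give a short proof of Leverson's extension of this result \cite[Theorem 1.1]{Leverson}.

\begin{thm}[Leverson]\label{thm:main}
Fix a field $F$ and a divisor $\rho\geq0$ of $2r(\Lambda)$. For any front diagram of $\Lambda$, the following are equivalent:
\begin{enumerate}
\item there is a $\rho$-graded augmentation $\epsilon:\A\to F$;
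\item there is a $\rho$-graded augmentation $\epsilon:\A\to F$ with $\epsilon(t)=-1$;
\item the diagram has a $\rho$-graded normal ruling.
\end{enumerate}
When $\rho$ is even, every $\rho$-graded augmentation satisfies $\epsilon(t)=-1$.
\end{thm}

The proof gives an exact formula for $\epsilon(t)$. As a byproduct we recover Leverson's description \cite[Theorem 1.2]{Leverson} of the set $\aug_\rho(\Lambda)\subset F^*$ of values of $\rho$-graded augmentations on $t$.

\begin{thm}[Leverson]\label{thm:odd}
Suppose that $\rho$ is odd and that a front of $\Lambda$ has a $\rho$-graded normal ruling. If some such ruling has a switch of odd degree, then $\aug_\rho(\Lambda)=\{-y^2:y\in F^*\}$. Otherwise $\aug_\rho(\Lambda)=\{-1\}$.
\end{thm}

The proof in \cite{Leverson} inserts a dip after each crossing and follows the augmentation through the resulting Reidemeister moves and base point moves, one configuration of the ruling at a time. The sign of $\epsilon(t)$ then needs a separate parity lemma, due to Ng, involving the Thurston-Bennequin and rotation numbers. Henry and Rutherford \cite{HR} independently obtained the equivalence of (1) and (3) by comparing two standard forms of Morse complex sequences. Su \cite{Su} reproved their results using bordered DGAs and the classification of filtered complexes by Barannikov's normal form \cite{Barannikov}. Earlier, Fuchs and Rutherford \cite{FR} had used that normal form, on a diagram with splashes added, to pass from augmentations to rulings over $\Z/2$. For the statement about even $\rho$ we know of no earlier method other than Leverson's.

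Our argument is closest to \cite{FR,HR,Su} and borrows from them. Lemma \ref{lem:complex} is a form of the known translation of augmentations into complexes \cite[\S5]{HR}, written with the half disks of Sivek \cite{Sivek}. Lemma \ref{lem:crossing} is an explicit version of Barannikov's analysis of a crossing, and its basis changes are modeled on the handleslides of \cite{HR}. The quantity in Proposition \ref{prop:product} is a signed alternating product of what Pushkar and Tyomkin \cite{PT} call Bruhat numbers. They interpret such products as torsions, and a similar product appears in \cite[\S3]{Leverson}.

The simplification has two sources. First, we never modify the plat or classify complexes. We write down a normal basis at the left cusps and update it by one of two formulas at each crossing, and this single procedure proves both implications. Second, we number the strands along the knot instead of by height, and include the sign of the pairing in the product. The minus sign in $\epsilon(t)=-1$ is then the sign of the cycle $(1\;2\;\cdots\;2m)$, and no parity lemma is needed. The only results we quote are the invariance of the DGA, the invariance of the number of rulings, and Ng's description of the DGA of a plat.

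\subsection{Outline of the article}
\S\ref{sec:background} fixes conventions and turns the disk counts into matrices of a differential. \S\ref{sec:augRuling} builds a ruling from an augmentation and computes $\epsilon(t)$. \S\ref{sec:rulingAug} uses the same construction to build an augmentation from a ruling and completes both proofs.

\section{Background Material}\label{sec:background}

\subsection{Diagrams of knots}
A \textbf{$\rho$-graded augmentation} is a unital ring map $\epsilon:\A\to F$ with $\epsilon\circ\partial=0$ that vanishes on the generators whose degree is not divisible by $\rho$. The stable tame isomorphism class of $(\A,\partial)$ over $\Z[t,t^{-1}]$ is a Legendrian isotopy invariant \cite{Chekanov,ENS}. Augmentations extend by zero to a stabilization and restrict from it, so $\aug_\rho(\Lambda)$ is an invariant. The number of $\rho$-graded normal rulings is also an invariant \cite{CP}. We may therefore assume that the front is in \textbf{plat position}: its $m$ left cusps lie on one vertical line, its $m$ right cusps lie on another, and its crossings $c_1,\dots,c_n$ occur one at a time from left to right.

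A \textbf{strand} is an arc of the front from a left cusp to a right cusp, going straight through all crossings. Since $\Lambda$ is connected, we can number the strands $1,\dots,2m$ in order along it, so that
\[
\text{the left cusps join $2i-1$ to $2i$, and the right cusp $q_i$ joins $2i$ to $2i+1$}\qquad(1\leq i\leq m).
\]
Here $2m+1$ means $1$. Put $\sigma_k=1$ for odd $k$ and $\sigma_k=-1$ for even $k$. For $0\leq j\leq n$, \textbf{slice $j$} is a vertical line between the left and right cusps with exactly $j$ crossings to its left. Let $a_j$ and $b_j$ be the strands through $c_j$, where $a_j$ is above $b_j$ in slice $j-1$ and below it in slice $j$.

A Maslov potential $\mu$ assigns an element of $\Z/2r(\Lambda)$ to each strand, and at every cusp it is one greater on the upper strand. We have $|c_j|\equiv\mu(a_j)-\mu(b_j)\bmod 2r(\Lambda)$, so
\[
(-1)^{|c_j|}=\sigma_{a_j}\sigma_{b_j}.
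\]

\subsection{The DGA and augmentations}
Call $x=(x_1,\dots,x_n)\in F^n$ \textbf{graded} if $x_j=0$ whenever $\rho\nmid|c_j|$. A \textbf{half disk} is a region bounded by two paths in the front that run rightwards from a common left cusp to a slice and do not meet again. A path may change strands at a crossing, provided the region covers just one quadrant there. Such a \textbf{corner} at $c_j$ is of one of two kinds:
\begin{itemize}
\item the lower path turns from $a_j$ to $b_j$, with weight $x_j$;
\item the upper path turns from $b_j$ to $a_j$, with weight $-(-1)^{|c_j|}x_j$.
\end{itemize}
The weight of a half disk is the product of the weights of its corners. Let $D_j(k,\ell)$ be the total weight of the half disks ending in slice $j$ with upper path on strand $k$ and lower path on strand $\ell$. It is zero unless $k$ is above $\ell$ in that slice.

We use Ng's description of the DGA \cite[\S\S2.2--2.3]{Ng}, with the base point on the loop that resolves $q_m$. The algebra is generated over $\Z[t,t^{-1}]$ by the $c_j$ and $q_i$. A ring map $\epsilon:\A\to F$ with $\epsilon(c_j)=x_j$ satisfies
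\[
\epsilon(\partial c_j)=\pm D_{j-1}(a_j,b_j),\qquad
\epsilon(\partial q_i)=D_n(k,\ell)+\begin{cases}1&i<m,\\ \epsilon(t)^{\pm1}&i=m,\end{cases}
\]
where $k$ is the upper and $\ell$ the lower strand at $q_i$. The signs $\pm$ depend only on the oriented diagram. These conventions match those of \cite{ENS,Leverson} after some generators are replaced by their negatives, which leaves $t$ unchanged. For example, the usual plat of the right handed trefoil gives the two expressions $1-x_1-x_3-x_1x_2x_3$ and $\epsilon(t)^{\pm1}+x_1+x_3+x_1x_2x_3$.

With $k,\ell$ as above, define
\[
u_i=\bigl(-D_n(k,\ell)\bigr)^{\sigma_\ell}\in F^*\qquad\text{whenever }D_n(k,\ell)\neq0.
\]
The $q_i$ occur in no differential, so we may take $\epsilon(q_i)=0$. Thus a graded $x$ and a value $\epsilon(t)\in F^*$ come from a $\rho$-graded augmentation if and only if
\begin{gather}
D_{j-1}(a_j,b_j)=0\quad\text{at every crossing }c_j,\tag{A1}\label{A1}\\
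\text{all $u_i$ are defined,}\qquad u_1=\dots=u_{m-1}=1,\qquad u_m=\epsilon(t)^{\pm1}.\tag{A2}\label{A2}
\end{gather}

\subsection{Rulings}
We record a ruling by which strands it pairs in each slice, as in \cite[\S2.1]{HR}. A \textbf{pairing} is a fixed point free involution of the set of strands. Two pairs are \textbf{interlaced} in a slice if the vertical segments they span are neither disjoint nor nested.

\begin{defn}
A \textbf{$\rho$-graded normal ruling} is a sequence of pairings $\pi_0,\dots,\pi_n$ such that $\pi_0$ is given by the left cusps, $\pi_n$ is given by the right cusps, and at each crossing $\pi_{j-1}(a_j)\neq b_j$ and one of the following holds:
\begin{enumerate}
\item $\pi_j=\pi_{j-1}$;
\item $\pi_j$ is obtained from $\pi_{j-1}$ by exchanging the partners of $a_j$ and $b_j$, the pairs of $\pi_{j-1}$ containing $a_j$ and $b_j$ are not interlaced in slice $j-1$, and $\rho$ divides $|c_j|$.
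\end{enumerate}
In the second case $c_j$ is a \textbf{switch}.
\end{defn}

\subsection{The complex}
Let $V$ be the $\Z/\rho$-graded vector space over $F$ with a basis vector $e^0_k$ of degree $\mu(k)$ for each strand $k$. For each left cusp, with upper strand $k$ and lower strand $\ell$, set
\[
de^0_k=\sigma_ke^0_\ell,\qquad de^0_\ell=0.
\]
Then $d$ has degree $-1$ and $d^2=0$. A graded $x$ determines a basis $e^j$ for each slice by
\begin{equation}\label{eq:slide}
e^j_{a_j}=e^{j-1}_{a_j}-x_je^{j-1}_{b_j},\qquad e^j_k=e^{j-1}_k\quad(k\neq a_j),
\end{equation}
and $e^j_k$ is again homogeneous of degree $\mu(k)$.

\begin{lem}\label{lem:complex}
If \eqref{A1} holds at $c_1,\dots,c_j$, then $de^j_k=\sigma_k\sum_\ell D_j(k,\ell)\,e^j_\ell$ for all $k$.
\end{lem}

\begin{proof}
For $j=0$ this is the definition of $d$. For the inductive step write $a=a_j$ and $b=b_j$. Sorting half disks by whether they have a corner at $c_j$ gives, for $h\notin\{a,b\}$,
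\[
D_j(h,b)=D_{j-1}(h,b)+x_jD_{j-1}(h,a),\qquad
D_j(a,h)=D_{j-1}(a,h)-\sigma_a\sigma_bx_jD_{j-1}(b,h).
\]
The entries with both indices in $\{a,b\}$ vanish in slice $j-1$ by \eqref{A1}, and in slice $j$ because the two paths cannot meet at $c_j$. All other entries are unchanged. So the matrix $(\sigma_kD(k,\ell))$ changes by adding $x_j$ times column $a$ to column $b$ and subtracting $x_j$ times row $b$ from row $a$. This is how the matrix of $d$ changes under \eqref{eq:slide}.
\end{proof}

\section{Augmentation to Ruling}\label{sec:augRuling}

Fix a graded $x$.

\begin{defn}
A basis $(v_k)$ of $V$ is \textbf{normal} for a pairing $\pi$ in slice $j$ if
\begin{itemize}
\item[(N1)] $v_k$ is homogeneous of degree $\mu(k)$, and equals $\kappa_ke^j_k$ plus a combination of the $e^j_h$ with $h$ below $k$, for some \textbf{leading coefficient} $\kappa_k\in F^*$;
\item[(N2)] $dv_k=v_{\pi(k)}$ whenever $k$ is above $\pi(k)$.
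\end{itemize}
Since $d^2=0$, it follows that $dv_k=0$ whenever $k$ is below $\pi(k)$.
\end{defn}

\begin{lem}\label{lem:adjacent}
Suppose that \eqref{A1} holds at $c_1,\dots,c_j$, that $(v_k)$ is normal for $\pi$ in slice $j$, and that $k$ is immediately above $\ell$ there. Then $\sigma_kD_j(k,\ell)=\kappa_\ell/\kappa_k$ if $\pi(k)=\ell$, and $D_j(k,\ell)=0$ otherwise.
\end{lem}

\begin{proof}
Compute $dv_k$ modulo the span of the $e^j_h$ with $h$ below $\ell$. By (N1) and Lemma \ref{lem:complex} it is $\kappa_k\sigma_kD_j(k,\ell)e^j_\ell$. By (N2) it is $\kappa_\ell e^j_\ell$ if $\pi(k)=\ell$, and zero otherwise.
\end{proof}

\subsection{Left cusps}
Let $\pi_0$ be the pairing given by the left cusps. At a cusp with upper strand $k$ and lower strand $\ell$, take $v_k=e^0_k$ and $v_\ell=\sigma_ke^0_\ell$. This basis is normal for $\pi_0$ in slice $0$.

\subsection{Extending across crossings}
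Write $a=a_j$ and $b=b_j$. Suppose that $(v_k)$ is normal for $\pi_{j-1}$ in slice $j-1$ and that $\pi_{j-1}(a)\neq b$. Modulo the span of the $e^{j-1}_h$ with $h$ below $b$, we have
\[
v_a\equiv\kappa_ae^{j-1}_a+\beta e^{j-1}_b,\qquad v_b\equiv\kappa_be^{j-1}_b
\]
for some $\beta\in F$. Hence
\begin{equation}\label{eq:z}
v_a+z_jv_b\equiv\kappa_ae^j_a,\qquad\text{where }z_j=-(\beta+\kappa_ax_j)/\kappa_b.
\end{equation}
If $\rho\nmid|c_j|$, then $x_j=0$, and $\beta=0$ by homogeneity, so $z_j=0$. If $\rho$ divides $|c_j|$, then $x_j\mapsto z_j$ is a bijection of $F$.

Define $\pi_j$ by the following rule: \emph{switch at $c_j$ if $z_j\neq0$ and the pairs containing $a$ and $b$ are not interlaced in slice $j-1$; otherwise put $\pi_j=\pi_{j-1}$.}

\begin{lem}\label{lem:crossing}
There is a normal basis $(v'_k)$ for $\pi_j$ in slice $j$. Its leading coefficients are those of $(v_k)$, except that at a switch $\kappa'_a=\kappa_a/z_j$ and $\kappa'_b=-z_j\kappa_b$.
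\end{lem}

\begin{proof}
Write $z=z_j$, $\bar a=\pi_{j-1}(a)$ and $\bar b=\pi_{j-1}(b)$. Set
\[
\begin{array}{llll}
\text{no switch:}& v'_a=v_a+zv_b,& v'_b=v_b,& \bigl[\,v'_{\bar a}=v_{\bar a}+zv_{\bar b}\,\bigr],\\[4pt]
\text{switch:}& v'_a=v_b+z^{-1}v_a,& v'_b=v_a,& \bigl[\,v'_{\bar b}=v_{\bar b}+z^{-1}v_{\bar a}\,\bigr].
\end{array}
\]
The change in brackets is made only when $\bar a$ and $\bar b$ are both above or both below the crossing. All other vectors are kept.

By \eqref{eq:z}, and because $a$ is below $b$ in slice $j$, the vectors $v'_a$ and $v'_b$ satisfy (N1) with the stated coefficients. At a switch this uses $v'_b\equiv-z\kappa_be^j_b+\kappa_ae^j_a$. The vectors that are kept still satisfy (N1), since \eqref{eq:slide} involves only the adjacent strands $a$ and $b$. If $z=0$, no vector has changed and we are done.

Let $z\neq0$, so that $\mu(a)\equiv\mu(b)\bmod\rho$. In both rows we have added a multiple of $v_s$ to $v_{s'}$, where $\{s,s'\}=\{a,b\}$. If the two pairs are interlaced, then $s=b$. If not, then $s=a$, and we have also exchanged the labels $a$ and $b$, as $\pi_j$ requires. Either way, the meaning of interlacing leaves two possibilities for the partners $\bar s$ and $\bar s'$ of $s$ and $s'$.
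\begin{itemize}
\item $\bar s$ is above the crossing and $\bar s'$ is below it. Then $dv_s=0$, so the addition preserves the relation $dv_{s'}=v_{\bar s'}$.
\item $\bar s$ and $\bar s'$ are on the same side of the crossing, with $\bar s$ below $\bar s'$. The change in brackets adds the same multiple of $v_{\bar s}$ to $v_{\bar s'}$, so (N2) is preserved by linearity. So is (N1), because $v_{\bar s}$ is the lower vector and, by (N2), has the same degree as $v_{\bar s'}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Right cusps}
Start in slice $0$ and apply Lemma \ref{lem:crossing} for as long as $\pi_{j-1}(a_j)\neq b_j$. We call this the \textbf{sweep} of $x$.

\begin{prop}\label{prop:sweep}
The sweep reaches slice $n$ and produces a $\rho$-graded normal ruling if and only if \eqref{A1} holds and all $u_i$ are defined.
\end{prop}

\begin{proof}
By Lemma \ref{lem:adjacent} and induction on $j$, the sweep passes $c_j$ if and only if \eqref{A1} holds at $c_1,\dots,c_j$. By the same lemma in slice $n$, the pairing $\pi_n$ joins the two strands of $q_i$ if and only if $u_i$ is defined. The conditions at switches hold by construction.
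\end{proof}

\begin{prop}\label{prop:product}
If the sweep of $x$ produces a ruling, then
\begin{equation}\label{eq:product}
u_1\cdots u_m=-\prod_{\text{switches }c_j}z_j^{\,\sigma_{b_j}-\sigma_{a_j}}.
\end{equation}
The exponent is $0$ when $|c_j|$ is even and $\pm2$ when $|c_j|$ is odd.
\end{prop}

\begin{proof}
List the pairs of $\pi_j$ one after another, each with its upper strand in slice $j$ first. This gives a permutation of $1,\dots,2m$. Its sign $\sgn\pi_j$ does not depend on the order of the pairs. Using the leading coefficients in slice $j$, put
\[
I_j=\sgn\pi_j\cdot\prod_{k=1}^{2m}\kappa_k^{\sigma_k}.
\]
If $c_j$ is not a switch, neither factor changes there. A switch transposes $a_j$ and $b_j$ in the list, and by Lemma \ref{lem:crossing} it multiplies the product by $-z_j^{\sigma_{b_j}-\sigma_{a_j}}$. Thus $I_n/I_0$ is the product over switches in \eqref{eq:product}.

In slice $0$ the list is $1,2,\dots,2m$, with a pair reversed when its upper strand $k$ is even. Each left cusp therefore contributes $\sigma_k$ to the sign. It also contributes $\sigma_k$ to the product, so $I_0=1$.

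In slice $n$ the list is the odd permutation $2,3,\dots,2m,1$, with a pair reversed when its upper strand $k$ is odd. So the sign is $-1$ times a factor $-\sigma_k$ for each right cusp. By Lemma \ref{lem:adjacent}, the cusp $q_i$ with upper strand $k$ and lower strand $\ell$ contributes
\[
(\kappa_\ell/\kappa_k)^{\sigma_\ell}=\bigl(\sigma_kD_n(k,\ell)\bigr)^{\sigma_\ell}=-\sigma_ku_i
\]
to the product. Hence $I_n=-u_1\cdots u_m$.
\end{proof}

\section{Ruling to Augmentation}\label{sec:rulingAug}

\subsection{Construction of the augmentation}
\begin{prop}\label{prop:converse}
Given a $\rho$-graded normal ruling and an element $\zeta_j\in F^*$ for each switch $c_j$, there is a $\rho$-graded augmentation with
\[
\epsilon(t)^{\pm1}=-\prod_{\text{switches }c_j}\zeta_j^{\,\sigma_{b_j}-\sigma_{a_j}},
\]
where the exponent on the left is the one in \eqref{A2}.
\end{prop}

\begin{proof}
The sweep up to slice $j-1$ depends only on $x_1,\dots,x_{j-1}$, so we can choose $x$ as we go. By \eqref{eq:z} and the remarks after it, we can arrange that $x$ is graded, with $z_j=\zeta_j$ at the switches of the given ruling and $z_j=0$ at all other crossings. The sweep then produces this ruling. By Propositions \ref{prop:sweep} and \ref{prop:product}, condition \eqref{A1} holds, the $u_i$ are defined, and $u_1\cdots u_m$ is the required value.

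To obtain \eqref{A2} we rescale. Put $\lambda_{2i-1}=\lambda_{2i}=u_1\cdots u_{i-1}$ for $1\leq i\leq m$, and replace each $x_j$ by $x_j\lambda_{a_j}/\lambda_{b_j}$. The new factors telescope along the two paths of a half disk, and $\lambda$ agrees on the two strands of its left cusp. So $D_j(k,\ell)$ is multiplied by $\lambda_k/\lambda_\ell$. This preserves \eqref{A1} and multiplies $u_i$ by $\lambda_{2i}/\lambda_{2i+1}$. The new $u_i$ is therefore $1$ for $i<m$, and the new $u_m$ is the old product $u_1\cdots u_m$.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\epsilon$ be a $\rho$-graded augmentation and put $x_j=\epsilon(c_j)$. By \eqref{A1}, \eqref{A2} and Proposition \ref{prop:sweep}, the sweep of $x$ produces a $\rho$-graded normal ruling. So (1) implies (3). If $\rho$ is even, every switch has even degree, and \eqref{eq:product} reads $\epsilon(t)^{\pm1}=u_1\cdots u_m=-1$. Proposition \ref{prop:converse} with all $\zeta_j=1$ shows that (3) implies (2), and (2) clearly implies (1).
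\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Since $\rho$ is odd, $2\rho$ divides $2r(\Lambda)$. A ruling with a switch of odd degree exists exactly when there are more $\rho$-graded than $2\rho$-graded normal rulings. This is invariant under Legendrian isotopy, so we may again work with a plat. By \eqref{eq:product}, $-\epsilon(t)$ is always a square, and it is $1$ if no ruling has a switch of odd degree. The value $\epsilon(t)=-1$ is attained by Theorem \ref{thm:main}. If some ruling has a switch $c_j$ of odd degree, apply Proposition \ref{prop:converse} with $\zeta_j$ arbitrary and all other parameters equal to $1$. This realizes every $-y^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barannikov} S. A. Barannikov, The framed Morse complex and its invariants, \emph{Adv. Soviet Math.} 21 (1994), 93--115.

\bibitem{Chekanov} Yu. Chekanov, Differential algebra of Legendrian links, \emph{Invent. Math.} 150 (2002), 441--483.

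\bibitem{CP} Yu. Chekanov and P. Pushkar, Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures, \emph{Russian Math. Surveys} 60 (2005), 95--149.

\bibitem{ENS} J. Etnyre, L. Ng, and J. Sabloff, Invariants of Legendrian knots and coherent orientations, \emph{J. Symplectic Geom.} 1 (2002), 321--367.

\bibitem{Fuchs} D. Fuchs, Chekanov-Eliashberg invariant of Legendrian knots: existence of augmentations, \emph{J. Geom. Phys.} 47 (2003), 43--65.

\bibitem{FI} D. Fuchs and T. Ishkhanov, Invariants of Legendrian knots and decompositions of front diagrams, \emph{Mosc. Math. J.} 4 (2004), 707--717.

\bibitem{FR} D. Fuchs and D. Rutherford, Generating families and Legendrian contact homology in the standard contact space, \emph{J. Topol.} 4 (2011), 190--226.

\bibitem{HR} M. B. Henry and D. Rutherford, Ruling polynomials and augmentations over finite fields, \emph{J. Topol.} 8 (2015), 1--37.

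\bibitem{Leverson} C. Leverson, Augmentations and rulings of Legendrian knots, arXiv:1403.4982.

\bibitem{Ng} L. Ng, Computable Legendrian invariants, \emph{Topology} 42 (2003), 55--82.

\bibitem{PT} P. Pushkar and M. Tyomkin, Enhanced Bruhat decomposition and Morse theory, arXiv:2012.05307.

\bibitem{Sabloff} J. Sabloff, Augmentations and rulings of Legendrian knots, \emph{Int. Math. Res. Not.} (2005), no. 19, 1157--1180.

\bibitem{Sivek} S. Sivek, A bordered Chekanov-Eliashberg algebra, \emph{J. Topol.} 4 (2011), 73--104.

\bibitem{Su} T. Su, Ruling polynomials and augmentations for Legendrian tangles, arXiv:1707.04948.

\end{thebibliography}

\end{document}
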